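# THE MINIMAX RATE OF COVARIANCE THRESHOLDING FOR ALL DIMENSIONS AND SPARSITY LEVELS

Claude

*Autonomous unpublished manuscript*

This paper determines the operator norm minimax risk for estimating a sparse Gaussian covariance matrix, with no condition relating sample size, dimension, sparsity and largest eigenvalue. Hard thresholding attains the rate, at a level that can be far below the usual $\sqrt{(\log p)/n}$. The proof rests on a bound, free of logarithmic factors, for entrywise functions of a sample covariance matrix with arbitrary population covariance. We also give a data-driven threshold that adapts to the sparsity and the spectrum.

**1. Introduction.** Thresholding the sample covariance matrix is the simplest way to exploit sparsity when the variables have no natural order. It was introduced by Bickel and Levina [3] and El Karoui [9]. Suppose the $p$ variables are Gaussian with bounded variances, and every row of $\Sigma$ satisfies $\sum_j|\sigma_{ij}|^q\le c_0$, where $0\le q<1$. Theorem 1 of [3] states that, if $(\log p)/n\to0$, thresholding at a multiple of $\sqrt{(\log p)/n}$ has operator norm error of order at most

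$$c_0\Big(\frac{\log p}{n}\Big)^{(1-q)/2}.\tag{1}$$

The same bound holds for general thresholding rules [16], and there are versions with entry-dependent thresholds [4] and for covariance operators [1].

Two results bear on whether (1) can be improved. Cai and Zhou [5] proved it optimal when $p\ge n^\beta$ for some $\beta>1$ and $c_0\lesssim n^{(1-q)/2}(\log p)^{-(3-q)/2}$. Deshpande and Montanari [8] considered a spiked model, in which $\Sigma-I$ is supported on one $s\times s$ block. They showed that soft thresholding at a lower level replaces $\log p$ by $\log(p/s^2)$. These results leave the minimax rate open when $p$ is comparable to $n$, when the sparsity is moderate, or when the spectrum grows, as the class of [3] allows it to.

Here we settle all of these cases. If the variances are at most 1 and $\|\Sigma\|\le\Lambda$, the minimax rate is

$$\rho=\min\left\{\Lambda,\ \sqrt{\frac{p\Lambda}{n}},\ c_0\Big(\frac Ln\Big)^{(1-q)/2}\right\},\qquad L=\log(e+D),\quad D=\frac{p\Lambda}{c_0^2n^q}.\tag{2}$$

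The class of [3] is the case $\Lambda=c_0$. The optimal threshold lets many noise entries survive, so the upper bound must use cancellation among them. These entries are dependent, and hard thresholding is discontinuous; Proposition 1 handles both difficulties.

The paper is organized as follows. Section 2 proves the upper and lower bounds, treats non-Gaussian data and compares the results with earlier work. Section 3 concerns the choice of threshold, and Section 4 is a brief discussion. The Appendix contains the proof of Proposition 1.

**2. Minimax results for thresholding.** We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\circ$ for the entrywise product. For a random matrix, $[\![Y]\!]=(E\|Y\|^2)^{1/2}$. The letters $C,c$ denote positive absolute constants that may change between occurrences, and $a\lesssim b$ means $a\le Cb$. We often use that the norm of a symmetric matrix is at most its largest absolute row sum.

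Let $\pi_t$ be the projection of $\mathbb R$ onto $[-t,t]$. Hard and soft thresholding are

$$T_t(z)=z\,1(|z|\ge t),\qquad S_t(z)=z-\pi_t(z).$$

They act on matrices entrywise, and $T_\infty=S_\infty=0$.

Except in Section 2.4, the data matrix $X$ has $n$ i.i.d. $\mathcal N_p(0,\Sigma)$ rows. We put $\hat\Sigma=X^TX/n$ and $W=\hat\Sigma-\Sigma$. This covers an unknown mean, since the unbiased sample covariance of $n+1$ observations has the law of $\hat\Sigma$.

2.1. *The uniformity class.* With the convention $0^0=0$, define

$$\mathcal U(q,c_0,\Lambda)=\Big\{\Sigma\succeq0:\ \sigma_{ii}\le1\text{ and }\sum_{j}|\sigma_{ij}|^q\le c_0\text{ for all }i,\ \ \|\Sigma\|\le\Lambda\Big\}.$$

A general variance bound $M$ is handled by passing to $\Sigma/M$. If $c_0$ or $\Lambda$ is less than 1, the variance bound is inactive and can be lowered. The first constraint gives $\sum_j|\sigma_{ij}|^q\le p$, and the first two give $\|\Sigma\|\le c_0$. We therefore assume

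$$1\le\Lambda\le c_0\le p.$$

In particular, $\mathcal U(q,c_0,c_0)$ is the class $\mathcal U_\tau(q,c_0,1)$ of [3].

Sparsity enters the upper bounds only through

$$b(t)=\max_i\sum_j\min(|\sigma_{ij}|,t),$$

which on $\mathcal U(q,c_0,\Lambda)$ is at most $c_0\min(t,1)^{1-q}$. We index thresholds by $x\ge0$:

$$u_x=\sqrt{x/n}+x/n,\qquad t_x=2u_x.$$

Since $\min(t_x,1)\le4\sqrt{x/n}$, on this class

$$b(t_x)\le4c_0\min(1,x/n)^{(1-q)/2}.\tag{3}$$

2.2. *Main result.*

**Theorem 1.** *Let $n\ge1$, $0\le q<1$ and $1\le\Lambda\le c_0\le p$. Define $\rho$, $L$ and $D$ by (2).*

(i) *Fix a sufficiently large absolute constant $A$. Take $t=\infty$ if $\rho=\Lambda$, and otherwise $t=t_x$ with $x=\lceil A\log\max(D,1)\rceil$. Then*

$$\sup_{\Sigma\in\mathcal U(q,c_0,\Lambda)}[\![T_t(\hat\Sigma)-\Sigma]\!]\le C\rho,$$

*and the same holds for $S_t$. If $\rho\to0$ and $\varepsilon_0>0$ is fixed, then $\|T_t(\hat\Sigma)^{-1}-\Sigma^{-1}\|=O_P(\rho)$ uniformly over the members of the class with $\lambda_{\min}(\Sigma)\ge\varepsilon_0$.*

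(ii) *There is $c(q)>0$, depending only on $q$, such that every estimator $\tilde\Sigma$ satisfies*

$$\sup_{\Sigma\in\mathcal U(q,c_0,\Lambda)}P\big[\|\tilde\Sigma-\Sigma\|\ge c(q)\rho\big]\ge1/8.$$

For matrices with at most $s$ nonzero entries per row, the rate is of order

$$s\min\Big\{1,\sqrt{\frac{\log(ep/s)}{n}}\Big\}\qquad\text{or}\qquad\min\Big\{1,\sqrt{\frac pn},\ s\sqrt{\frac{\log(e+p/s^2)}{n}}\Big\},$$

according as the spectrum is unrestricted or bounded.

Part (i) follows from a bound that holds for each individual $\Sigma$. In the next two statements we assume only that $\sigma_{ii}\le1$ for all $i$ and $\max(1,\|\Sigma\|)\le\Lambda\le p$. We set

$$V=\max\big(\sqrt{p\Lambda/n},\ p/n\big).$$

**Theorem 2.** *If $x=0$ or $x\ge1$, then*

$$[\![T_{t_x}(\hat\Sigma)-\Sigma]\!]\le C\,b(t_x)+CVe^{-cx},$$

*and the same holds for $S_{t_x}$.*

At $x=0$ this is the familiar bound for the sample covariance matrix; compare [13]. The new feature is that thresholding reduces that bound by the factor $e^{-cx}$, with no logarithmic loss. This comes from the following inequality, proved in the Appendix.

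**Proposition 1.** *Let $x=0$ or $x\ge1$, and put $u=u_x$.*

(a) *If $f_{ij}$ are 1-Lipschitz functions vanishing on $[-u/2,u/2]$, then $F=[f_{ij}(W_{ij})]$ satisfies $[\![F-EF]\!]\le CVe^{-cx}$.*

(b) *If $x\ge1$ and $a_{ij}\in[u,3u]\cup\{\infty\}$, then $J=[1(W_{ij}\ge a_{ij})]$ satisfies $[\![J-EJ]\!]\le C\sqrt n\,Ve^{-cx}$. The same holds with $-W$ in place of $W$.*

**Proof of Theorem 2.** Write $u=u_x$ and $t=2u$. The case $x=0$ is Proposition 1(a) with $F=W$, so let $x\ge1$. We first show that

$$|ET_t(\hat\sigma_{ij})-\sigma_{ij}|\le3\min(|\sigma_{ij}|,t).\tag{4}$$

The bound by $t$ follows from $|T_t(z)-z|\le t$ and $E\hat\sigma_{ij}=\sigma_{ij}$. For the other bound we may assume $\sigma_{ii}>0$. Given column $i$ of $X$, we have $\hat\sigma_{ij}=\mu+\xi$, where $\mu=\sigma_{ij}\hat\sigma_{ii}/\sigma_{ii}$ and $\xi$ is a centered, possibly degenerate, normal variable. Note that

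$$z-T_t(z)=\pi_t(z)-t\operatorname{sgn}(z)1(|z|\ge t).$$

Since $\pi_t$ is odd and 1-Lipschitz, the conditional mean of the first term is at most $|\mu|$ in absolute value. That of the second is at most $tP(|\xi-t|\le|\mu|)$ in absolute value. This quantity is at most $2|\mu|$: the claim is clear if $|\mu|\ge t/2$, and otherwise holds because a centered normal density is at most $1/t$ on $[t/2,\infty)$. As $E|\mu|=|\sigma_{ij}|$, (4) follows. The argument also proves (4) for $S_t$.

Now define

$$F_{ij}=S_t(\sigma_{ij}+W_{ij})-S_t(\sigma_{ij}+\pi_u(W_{ij})),\qquad J^\pm_{ij}=1(\pm\hat\sigma_{ij}\ge t,\ |\sigma_{ij}|\le u),$$

and define $B$ by

$$T_t(\hat\Sigma)-\Sigma=B+F+t(J^+-J^-).$$

If $|\sigma_{ij}|\le u$, then $B_{ij}=-\sigma_{ij}$. Otherwise $|B_{ij}|\le u+2t=5u$. In either case $|B_{ij}|\le5\min(|\sigma_{ij}|,t)$. Centering each term and using (4) gives

$$\|T_t(\hat\Sigma)-\Sigma\|\le13\,b(t)+\|F-EF\|+t\sum_\pm\|J^\pm-EJ^\pm\|.$$

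Proposition 1(a) applies to $F$. Part (b) applies to $J^\pm$, with $a_{ij}=t\mp\sigma_{ij}$ if $|\sigma_{ij}|\le u$ and $a_{ij}=\infty$ otherwise. Since $t\sqrt n\le4x$, the claim for $T_t$ follows after decreasing $c$.

For soft thresholding the terms $J^\pm$ are absent, and we get

$$\|S_t(\hat\Sigma)-\Sigma\|\le13\,b(t)+\|F-EF\|.\tag{5}$$

This completes the proof. $\square$

**Proof of Theorem 1(i).** If $\rho=\Lambda$, the estimator is zero and its error is at most $\Lambda$. Suppose $\rho<\Lambda$, and put $\beta_0=c_0n^{-(1-q)/2}$. Then

$$\rho=\beta_0\min(D^{1/2},L^{(1-q)/2}),\qquad V=\max(\beta_0D^{1/2},\ \beta_0^2D/\Lambda).$$

If $D\le1$, then $x=0$ and $V=\rho$, so Theorem 2 gives the claim.

If $D>1$, then $\beta_0\le\rho<\Lambda$, and hence $V\le\beta_0D$. For $A\ge1/c$ we obtain $Ve^{-cx}\le\beta_0\le\rho$. By (3) and $L\le2D$, we also have $b(t_x)\lesssim\beta_0L^{(1-q)/2}\lesssim\rho$. Theorem 2 again gives the claim.

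Finally, $\|\tilde\Sigma^{-1}-\Sigma^{-1}\|\le2\varepsilon_0^{-2}\|\tilde\Sigma-\Sigma\|$ whenever $\|\tilde\Sigma-\Sigma\|\le\varepsilon_0/2$. This proves the statement about the inverse. $\square$

2.3. *The lower bound.* We reduce to bounded spectrum by duplicating variables, a finite-dimensional form of the reduction in [1]. We then use the parameter family and row-by-row testing scheme of Cai and Zhou [5], with a different estimate of the $\chi^2$ divergence.

**Proof of Theorem 1(ii).** Put

$$r=p/\Lambda,\qquad\kappa=c_0/\Lambda,\qquad\ell=\lfloor\Lambda\rfloor,\qquad d=\lfloor p/\ell\rfloor\ge r/2.$$

Let $\Theta$ be a $d\times d$ covariance matrix with

$$\|\Theta\|\le1,\qquad\max_i\sum_j|\theta_{ij}|^q\le\kappa.\tag{6}$$

Repeat each coordinate of an $\mathcal N_d(0,\Theta)$ vector $\ell$ times and pad with zeros. The resulting covariance $\Sigma$ lies in $\mathcal U(q,c_0,\Lambda)$. Averaging $\tilde\Sigma$ over blocks gives an estimator $\tilde\Theta$ with $\|\tilde\Theta-\Theta\|\le\|\tilde\Sigma-\Sigma\|/\ell$. It therefore suffices to prove, over (6), a lower bound of order

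$$\rho_0=\rho/\Lambda=\min\{1,\sqrt{r/n},\kappa\tau^{1-q}\},\qquad\tau=\sqrt{L/n}.$$

Here $D=r/(\kappa^2n^q)$. Put $k_*=\rho_0/\tau$ and $y=r/k_*^2$. The three terms of $\rho_0$ give

$$k_*\tau\le1,\qquad y\ge L\ge1,\qquad k_*\tau^q\le\kappa.\tag{7}$$

The last inequality implies $y\ge DL^q\ge D$, so $e^L\le4y$. Let $a=1/2$ if $q=0$, and $a=2^{-1/q}$ otherwise. We use repeatedly that $\chi^2\le1$ forces the two error probabilities of any test to sum to at least $1/2$.

*Case 1: $k_*\le32$.* Take $\varepsilon^2=\min\{1/2,\log(1+d)/n\}$. Since $L\le\log(e+r)\lesssim\log(1+d)$, we have $\varepsilon\gtrsim\rho_0$. Test $aI$ against the uniform mixture of the alternatives $a(I+\varepsilon e_je_j^T)$, $j\le d$. All these matrices satisfy (6), and

$$\chi^2=d^{-1}\{(1-\varepsilon^2)^{-n/2}-1\}\le d^{-1}(e^{n\varepsilon^2}-1)\le1.$$

So for one of them the error is at least $a\varepsilon/2$ with probability at least $1/4$.

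*Case 2: $k_*>32$.* Put $k=\lfloor k_*/16\rfloor$, $m=\lfloor d/2\rfloor$ and $\varepsilon=\tau/2$. Since $r\ge k_*^2$, we have $m\ge r/5$. Thus

$$k\varepsilon\ge\rho_0/64,\qquad2k\varepsilon\le1/16,\qquad k^2/m\le1/(50y).$$

Choose $(\mathcal S_1,\dots,\mathcal S_m)$ uniformly among sequences of $k$-subsets of $\{1,\dots,m\}$ in which no element is used more than $2k$ times. Independently, choose $\gamma$ uniformly in $\{0,1\}^m$. Set $B_{ij}=\varepsilon\gamma_i1(j\in\mathcal S_i)$ and

$$\Theta=a\begin{pmatrix}I&B\\B^T&I\end{pmatrix},$$

adding a diagonal entry $a$ if $d$ is odd.

This matrix is positive definite and has norm at most 1. By (7), its row sums of $q$th powers are at most $a^q(1+\kappa/8)$. That is at most $\kappa$, because $a^q=1/2$ if $q>0$, while $\kappa>32$ if $q=0$. Hence (6) holds.

Fix $i$, and condition on $\gamma_j$ and $\mathcal S_j$ for all $j\ne i$. Then $\mathcal S_i$ is a uniform $k$-subset of the set $H$ of elements used fewer than $2k$ times by the other sets, and $|H|\ge m/2$. Rescale to $a=1$. The variables other than the $i$th have a fixed covariance $I+E_0$, where $E_0$ has nonnegative entries and row sums at most $1/16$. Their covariance with the $i$th variable is $\gamma_i\varepsilon\mathbf 1_{\mathcal S_i}$.

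Let $\mathcal S,\mathcal S'$ be independent copies of $\mathcal S_i$. For centered normal densities with covariances $\Gamma$, $\Gamma+\Delta_1$ and $\Gamma+\Delta_2$, where the perturbations are small relative to $\Gamma$,

$$\int\frac{p_1p_2}{p_0}=\det(I-\Gamma^{-1}\Delta_1\Gamma^{-1}\Delta_2)^{-1/2}.$$

For testing $\gamma_i=0$ against $\gamma_i=1$ this gives

$$1+\chi^2=E(1-z)^{-n},\qquad z=\varepsilon^2\mathbf 1_{\mathcal S}^T(I+E_0)^{-1}\mathbf 1_{\mathcal S'}.$$

Put $w=\sum_{l\ge0}E_0^l\mathbf 1_{\mathcal S'}$. Then $0\le w_j\le2$ and $\sum_jw_j\le2k$. Moreover, $|z|\le\varepsilon^2\sum_{j\in\mathcal S}w_j\le1/2$, so

$$(1-z)^{-n}\le e^{2n|z|}\le\exp\Big(\frac L2\sum_{j\in\mathcal S}w_j\Big).$$

The expectation of a convex function of a sample sum is no larger under sampling without replacement than with replacement ([12], Theorem 4). By convexity, $e^{Lw_j/2}\le1+(e^L-1)w_j/2$. Conditioning on $\mathcal S'$, we conclude that

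$$1+\chi^2\le\Big(1+\frac{k(e^L-1)}{|H|}\Big)^k\le\exp\Big(\frac{2k^2e^L}m\Big)\le e^{8/50}<2.$$

Every estimator of $\gamma_i$ therefore errs with probability at least $1/4$.

Let $\tilde B$ be the block of $\tilde\Theta/a$ corresponding to $B$. Since $B\mathbf 1=k\varepsilon\gamma$, we estimate $\gamma_i$ by $1((\tilde B\mathbf 1)_i\ge k\varepsilon/2)$. If $\phi$ is the fraction of wrong coordinates, then

$$m\phi(k\varepsilon/2)^2\le\|(\tilde B-B)\mathbf 1\|_2^2\le m\|\tilde\Theta-\Theta\|^2/a^2.$$

Since $E\phi\ge1/4$ and $\phi\le1$, we have $P[\phi\ge1/8]\ge1/8$. On this event $\|\tilde\Theta-\Theta\|\gtrsim a\rho_0$. $\square$

2.4. *The non-Gaussian case.* The bound (1) needs only sub-Gaussian marginals. Under that assumption we can still lower the logarithm.

**Theorem 3.** *Suppose the rows of $X$ are i.i.d. and centered, with covariance in $\mathcal U(q,c_0,\Lambda)$ and $E\exp(X_{1j}^2/4)\le2$ for all $j$. Put $L'=\log(e+p/(c_0n^{q/2}))$ and $x=\lceil AL'\rceil$, with $A$ a sufficiently large absolute constant. Then*

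$$[\![T_{t_x}(\hat\Sigma)-\Sigma]\!]\le Cc_0\min(1,L'/n)^{(1-q)/2}.$$

**Proof.** Write $u=u_x$ and $t=2u$. The error in entry $(i,j)$ is at most $3\min(|\sigma_{ij}|,t)$ if $|W_{ij}|\le u$, and at most $3|W_{ij}|$ otherwise. Bernstein's inequality gives $E[W_{ij}^21(|W_{ij}|>u)]\lesssim e^{-cx}/n$. Bounding the first kind of error by row sums and the second by the Frobenius norm, we get

$$[\![T_t(\hat\Sigma)-\Sigma]\!]\lesssim b(t)+pn^{-1/2}e^{-cx}.$$

The last term is at most $c_0n^{-(1-q)/2}$ for large $A$. Now use (3). $\square$

When $q=0$ and $\Lambda=c_0$, we have $L'=L$. Theorems 1(ii) and 3 then identify the minimax rate for sub-Gaussian marginals, for all $n$, $p$ and $c_0$.

In general, however, *Theorem 1(i) is false under a marginal condition alone*, whatever estimator is used. Let $h_1,\dots,h_p$ be the columns of a Hadamard matrix. Let $P_0$ be uniform on the vectors $\pm h_j$, and put

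$$P_j=(1-\eta)P_0+\eta\operatorname{Unif}\{\pm h_j\},\qquad\eta^2=\frac{\log p}{np}.$$

The covariances are $I$ and $(1-\eta)I+\eta h_jh_j^T$, at distance $\eta(p-1)$. For $q>0$ and $n$ large they belong to $\mathcal U(q,2,2)$. The uniform mixture of the $P_j^{\otimes n}$ has $\chi^2\le p^{-1}(1+\eta^2p)^n\le1$ with respect to $P_0^{\otimes n}$. Thus even for $\pm1$-valued data the risk is at least of order $\sqrt{p(\log p)/n}$, whereas $\rho\le\sqrt{2p/n}$.

2.5. *Comparison to results of Bickel and Levina and of Cai and Zhou.* Since $D\le p$, the rate $\rho$ never exceeds a constant times (1) for $p\ge2$. It is of smaller order whenever $\log(e+D)=o(\log p)$. For example, take $q=1/2$, $c_0$ fixed and $p\asymp\sqrt n$. Then $\rho\asymp n^{-1/4}$, while (1) is $((\log n)/n)^{1/4}$.

Cai and Zhou [5] work with bounded $\Lambda$, and their conditions imply $L\asymp\log p$. In that range the two rates agree, and Theorem 3 covers non-Gaussian data as well. Theorem 1 removes both of their conditions and the bound on the spectrum, and gives the rate that takes over when those conditions fail. Their class uses weak $\ell_q$ balls for the off-diagonal entries. Theorem 2 applies to it too, since there $b(t)\le t+c_0t^{1-q}/(1-q)$.

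2.6. *Comparison to results of El Karoui and of Deshpande and Montanari.* Let $p\asymp n$ and $q=0$. El Karoui [9] obtains consistency for $c_0=p^\beta$ with $\beta<1/2$, and (1) requires $c_0=o(\sqrt{p/\log p})$. For Gaussian data with bounded spectrum, Theorem 1 shows that uniformly consistent estimation is possible *if and only if* $c_0=o(\sqrt p)$.

The closest precedent for our upper bound is [8]. The threshold $\sqrt{\log(p/s^2)/n}$ and the exponential decay of the noise norm in the squared threshold both appear there. That analysis, like the related work [10], concerns kernel matrices built from isotropic noise. In Theorem 2, every variable may be correlated with others, the spectrum may grow, and the thresholding rule may be discontinuous. The factor $\log(1+p/s^2)$ is also known from the estimation of a linear functional of a sparse vector [7]. This explains its presence here, since our lower bound only requires estimating row sums.

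**3. Choice of threshold.** The threshold in Theorem 1 depends on $q$, $c_0$ and $\Lambda$. Bickel and Levina [3] analyzed cross-validation in the Frobenius norm and left an operator norm guarantee open. We obtain such a guarantee for a different rule, which applies the method of Goldenshluger and Lepski [11] to soft thresholding.

3.1. *Method.* Let $C_1,c_1$ be the constants in Proposition 1(a), and put $\alpha=c_1/4$. For integers $0\le x\le\lceil\alpha^{-1}\log p\rceil$, set

$$\tilde\Sigma_x=S_{t_x}(\hat\Sigma),\qquad v_x=4C_1\hat Ve^{-\alpha x},\qquad\hat V^2=\frac pn\max\Big(1,\|\hat\Sigma\|,\frac pn\Big).$$

Choose $\hat x$ to minimize $\Delta(x)+2v_x$, where

$$\Delta(x)=\max_{y\le x}\big(\|\tilde\Sigma_x-\tilde\Sigma_y\|-2v_y\big)_+.$$

3.2. *An oracle inequality.*

**Theorem 4.** *Suppose the data are Gaussian with $\sigma_{ii}\le1$ for all $i$. With $\Lambda=\max(1,\|\Sigma\|)$,*

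$$[\![\tilde\Sigma_{\hat x}-\Sigma]\!]\lesssim\inf_{x=0,1,2,\dots}\{b(t_x)+Ve^{-\alpha x}\}+\Lambda/\sqrt n.\tag{8}$$

*Consequently $\tilde\Sigma_{\hat x}$ attains the rate $\rho$ simultaneously over all the classes $\mathcal U(q,c_0,c_0)$, and over all the classes $\mathcal U(q,c_0,\Lambda)$ with $\rho<\Lambda$.*

**Proof.** Let $\nu_x$ be the last term of (5) at $t=t_x$, and put $\zeta=\max_x(\nu_x-v_x)_+$. Then

$$\|\tilde\Sigma_x-\Sigma\|\le13b(t_x)+v_x+\zeta.$$

As $b(t_x)$ increases and $v_x$ decreases, $\Delta(x)\le26b(t_x)+2\zeta$. Treating $\hat x\ge x$ and $\hat x<x$ separately, the definition of $\hat x$ gives $\|\tilde\Sigma_{\hat x}-\tilde\Sigma_x\|\le2\Delta(x)+4v_x$. Hence, for every $x$ in the grid,

$$\|\tilde\Sigma_{\hat x}-\Sigma\|\lesssim b(t_x)+v_x+\zeta.$$

By (A.2) below, $E\hat V^2\lesssim V^2$. At the last grid point $Ve^{-\alpha x}\le V/p\le n^{-1/2}$, so larger $x$ may be included in the infimum. It remains to show that $E\zeta^2\lesssim\Lambda^2/n$.

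Put $r=p/\Lambda$ and $v_x^0=2C_1Ve^{-\alpha x}$. First consider those $x$ with $e^{-\alpha x}\le r^{-1/4}$. By Proposition 1(a), the sum of $E\nu_x^2$ over them is at most $CV^2r^{-2}$.

There are at most $C\log(er)$ other values of $x$. Write $X=G\Sigma^{1/2}$ with $G$ standard normal. The gradient of $\nu_x$ in $G$ has norm at most $2\sqrt\Lambda\|X\|/n$. So (A.2) and (A.3) give $\|\nu_x-E\nu_x\|_{L^8}\lesssim Vr^{-1/2}$. Since $E\nu_x\le v_x^0/2$ and $v_x^0\gtrsim Vr^{-1/4}$,

$$E(\nu_x-v_x^0)_+^2\le\frac{E|\nu_x-E\nu_x|^8}{(v_x^0/2)^6}\lesssim V^2r^{-5/2}.$$

Summing over both ranges yields

$$E\max_x(\nu_x-v_x^0)_+^2\lesssim V^2/r^2\le\Lambda^2/n.$$

We have $v_x\ge v_x^0$ unless $\hat V<V/2$. That event requires $\|\Sigma\|>\max(1,p/n)$, in which case $V\le\Lambda$. It also requires $\|\hat\Sigma\|<\|\Sigma\|/4$, which has probability at most $P[\chi_n^2<n/4]\le e^{-cn}$. Its additional contribution to $E\zeta^2$ is thus at most $C\Lambda^2e^{-cn}\lesssim\Lambda^2/n$. This proves (8).

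For the last assertion, note that $\Lambda/\sqrt n\le\rho$ on every class. If $\rho<\Lambda$, choose $x$ as in the proof of Theorem 1(i), with $A=1/\alpha$. If $\rho=\Lambda=c_0$, let $x\to\infty$ and use $b\le c_0$. $\square$

**4. Summary and discussion.** For Gaussian data, (2) is the minimax rate over the whole parameter range, and hard thresholding attains it. The threshold is governed by the ratio $D$ rather than by the dimension alone.

Some questions remain. The example in Section 2.4 rules out an extension to all laws with sub-Gaussian marginals. We do not know whether (2) holds throughout for laws that are sub-Gaussian in every direction. The bound for the inverse is only an upper bound. The selection rule of Section 3 uses a known variance bound and absolute constants that we have not optimized.

## APPENDIX: ADDITIONAL PROOFS

We first collect the tools. Put $s_{ij}=(\sigma_{ii}\sigma_{jj})^{1/2}\le1$. Then $n\hat\sigma_{ij}$ is distributed as $\lambda_+\chi_n^2-\lambda_-\tilde\chi_n^2$, with independent chi-squared variables and $\lambda_\pm=(s_{ij}\pm\sigma_{ij})/2$. Hence

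$$P[|W_{ij}|>s_{ij}v]\le2e^{-cn\min(v,v^2)},\qquad\|W_{ij}\|_{L^4}\lesssim s_{ij}/\sqrt n.\tag{A.1}$$

If $n\ge2$ and $s_{ij}>0$, the same representation shows that $W_{ij}$ has a density bounded by $C\sqrt n/s_{ij}$.

If $Z$ has $n$ i.i.d. $\mathcal N(0,\Gamma)$ rows, the Chevet–Gordon inequality and Gaussian concentration [18] give, for $m\ge2$,

$$\big\|\,\|Z\|\,\big\|_{L^m}\lesssim\sqrt{(n+m)\|\Gamma\|}+\sqrt{\operatorname{tr}\Gamma}.\tag{A.2}$$

For a locally Lipschitz function $h$ of a standard normal vector, the Maurey–Pisier inequality [15] gives

$$\|h-Eh\|_{L^m}\lesssim\sqrt m\,\big\|\,|\nabla h|\,\big\|_{L^m}.\tag{A.3}$$

Finally, let $Y$ be an $N\times N$ matrix with centered jointly Gaussian entries. Put $\varsigma^2=\max(\|EYY^T\|,\|EY^TY\|)$, and let $v^2$ be the norm of the $N^2\times N^2$ covariance matrix of its entries. Bandeira, Boedihardjo and van Handel ([2], Corollary 2.2 and Lemma 2.5) proved that

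$$E\|Y\|\le2\varsigma+C(v\varsigma)^{1/2}\log^{3/4}(eN).$$

Since $\operatorname{Var}\|Y\|\le v^2$, it follows that

$$E\|Y\|^2\lesssim\varsigma^2+v^2\log^3(eN).\tag{A.4}$$

Let $X'$ be an independent copy of $X$. For a matrix-valued function $\Phi(X)$, write $\dot\Phi$ for its derivative at $X$ in the direction $X'$. In particular,

$$\dot W=(X^TX'+X'^TX)/n.$$

The following lemma bounds a masked version of $\dot W$. Bounds with logarithmic factors for deterministic masks of the sample covariance are in [6, 14]. We remove the dependence on $\log p$ by sampling rows and columns, a device familiar from [17].

**Lemma A.1.** *Let $\mathcal A_{ij}\subset\mathbb R$ be Borel sets and let $\omega>0$. Suppose that, for all $i,j$,*

$$P[W_{ij}\in\mathcal A_{ij}]\le\delta_0,\qquad P[\operatorname{dist}(W_{ij},\mathcal A_{ij})<\omega]\le\delta_1.$$

*If $K=K(X)$ satisfies $|K_{ij}|\le1(W_{ij}\in\mathcal A_{ij})$, then*

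$$[\![K\circ\dot W]\!]^2\lesssim V^2\big\{\delta_1+\Omega\,\delta_0^{1/6}\big\},\qquad\Omega=1+\frac1{n\omega^2}.$$

**Proof.** Replacing $\Lambda$ by $\max(\Lambda,p/n)$ does not change $V$. So we may assume that $V^2=p\Lambda/n$ and $r=p/\Lambda\in[1,n]$. By transposition it suffices to treat $Y=K\circ(X^TX')/n$. The Cauchy–Schwarz inequality gives

$$[\![Y]\!]^2\le E\|Y\|_F^2\le\frac1n\sum_{i,j}E[\hat\sigma_{ii}1(W_{ij}\in\mathcal A_{ij})]\lesssim V^2r\delta_0^{1/2}.\tag{A.5}$$

We shall prove that also

$$[\![Y]\!]^2\lesssim V^2(\delta_1+\Omega r^{-1/2}).\tag{A.6}$$

The lemma then follows, because $\min(r^{-1/2},r\delta_0^{1/2})\le(r^{-1/2})^{2/3}(r\delta_0^{1/2})^{1/3}=\delta_0^{1/6}$.

*Step 1: Sampling.* Put $N=\lceil r^2\rceil$ and $m=8+\log N\lesssim n$. Draw $i_1,\dots,i_N,j_1,\dots,j_N$ independently and uniformly from $\{1,\dots,p\}$, independently of $X,X'$. Let $Y^\flat=[Y_{i_aj_b}]$, and define $K^\flat$ likewise. For any fixed matrix $Q$, the Gram matrix of $N$ sampled rows has mean $(N/p)Q^TQ$. Applying Jensen's inequality to the rows and then to the columns gives

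$$[\![Y]\!]^2\le(p/N)^2[\![Y^\flat]\!]^2.\tag{A.7}$$

Let $X^\flat$ consist of the $2N$ sampled columns of $X$, and let $\Sigma^\flat$ be the covariance of its rows. The nonzero eigenvalues of $\Sigma^\flat$ are those of a sum of $2N$ i.i.d. matrices $\xi\xi^T$, where $\xi$ is a random column of $\Sigma^{1/2}$. Here $\|\xi\|_2\le1$ and $E\xi\xi^T=\Sigma/p$. The sum thus has a mean of norm at most $2N/r$, and a mean squared Frobenius deviation at most $2N$. Since $N\ge r^2$, the variable $\lambda=\|\Sigma^\flat\|+N/r$ satisfies

$$E\lambda^2\lesssim(N/r)^2,\qquad\lambda\ge\max(1,N/n).\tag{A.8}$$

In Steps 2 and 3 we condition on the sampled indices. Let $R$ be the largest column norm of $X^\flat$. By (A.2), (A.8) and $(2N)^{1/m}\lesssim1$,

$$\big\|\,\|X^\flat\|\,\big\|_{L^m}\lesssim\sqrt{n\lambda},\qquad\|R\|_{L^m}\lesssim\sqrt n.\tag{A.9}$$

*Step 2: The number of nonzero entries.* Let $d$ be the largest number of nonzero entries in a row or column of $K^\flat$. Row $a$ has at most $h_a^2/\omega^2$ of them, where

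$$h_a^2=\sum_{b=1}^N\big(\omega-\operatorname{dist}(W_{i_aj_b},\mathcal A_{i_aj_b})\big)_+^2.$$

We have $Eh_a^2\le N\omega^2\delta_1$. Also, $h_a$ is a 1-Lipschitz function of the vector $(W_{i_aj_b})_b$. Writing $X=G\Sigma^{1/2}$, its gradient in $G$ therefore has norm at most $(R\sqrt\lambda+\|X^\flat\|)/n$. By (A.3) and (A.9),

$$\|h_a\|_{L^m}\lesssim\omega\sqrt{N\delta_1}+\sqrt{m\lambda/n}.$$

The columns satisfy the same bound. Taking a maximum of $2N$ variables costs a factor $(2N)^{1/m}\lesssim1$ in $L^m$, so

$$\|d\|_{L^2}\lesssim N\delta_1+m\lambda\Omega.\tag{A.10}$$

*Step 3: The Gaussian bound.* Given also $X$, the matrix $Y^\flat$ is centered Gaussian, with

$$\operatorname{Cov}(Y^\flat_{ab},Y^\flat_{a'b'})=K^\flat_{ab}K^\flat_{a'b'}\,\hat\sigma_{i_ai_{a'}}\sigma_{j_bj_{b'}}/n.$$

Thus $v^2\le\lambda\|X^\flat\|^2/n^2$. The conditional means of $Y^\flat Y^{\flat T}$ and $Y^{\flat T}Y^\flat$ are, respectively,

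$$\frac1n[\hat\sigma_{i_ai_{a'}}]\circ\big(K^\flat\operatorname{diag}(\sigma_{j_bj_b})K^{\flat T}\big),\qquad\frac1n[\sigma_{j_bj_{b'}}]\circ\big(K^{\flat T}\operatorname{diag}(\hat\sigma_{i_ai_a})K^\flat\big).$$

For positive semidefinite matrices, Schur's inequality states that $\|P\circ Q\|\le\|P\|\max_aQ_{aa}$. Hence

$$\varsigma^2\le d(\|X^\flat\|^2+\lambda R^2)/n^2.$$

Now apply (A.4), and integrate over $X$ using (A.9), (A.10) and Cauchy–Schwarz. Given the indices, we obtain

$$E\|Y^\flat\|^2\lesssim\frac\lambda n\big(N\delta_1+\lambda m^3\Omega\big).$$

Averaging over the indices by (A.8), and using (A.7), gives

$$[\![Y]\!]^2\lesssim\frac{p^2}{rn}\Big(\delta_1+\frac{m^3\Omega}r\Big).$$

Since $p^2/(rn)=V^2$ and $m^3\lesssim r^{1/2}$, this proves (A.6). $\square$

**Proof of Proposition 1.** We use the rotation argument of Maurey and Pisier [15]. Put

$$X_\theta=X\cos\theta+X'\sin\theta,\qquad P_\theta\Phi=E[\Phi(X_\theta)\mid X].$$

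The operator $P_\theta$ is a contraction for $[\![\cdot]\!]$, and $P_{\pi/2}\Phi=E\Phi$. The pair $(X_\theta,dX_\theta/d\theta)$ has the law of $(X,X')$. Integration along the path therefore gives

$$[\![\Phi-P_\theta\Phi]\!]\le\theta[\![\dot\Phi]\!].\tag{A.11}$$

Let $\mathcal L=\Delta_G-G\cdot\nabla_G$ be the Ornstein–Uhlenbeck generator, where $X=G\Sigma^{1/2}$. For smooth $\Phi$ with polynomially bounded derivatives, $E\mathcal L\Phi=0$, and Mehler's formula gives $P_\theta\mathcal L\Phi=\cot\theta\,\frac d{d\theta}P_\theta\Phi$. Hence, for $0<\theta<\pi/2$,

$$[\![P_\theta\mathcal L\Phi]\!]\le\theta^{-1}[\![\dot\Phi]\!].\tag{A.12}$$

*Part (a).* By approximation we may assume the $f_{ij}$ are continuously differentiable. By (A.11),

$$[\![F-EF]\!]\le\frac\pi2[\![K\circ\dot W]\!],\qquad K_{ij}=f_{ij}'(W_{ij}).$$

For $x\ge1$, apply Lemma A.1 with $\mathcal A_{ij}=\{w:|w|>u/2\}$ and $\omega=u/4$. Then $\Omega\le17$, and (A.1) allows $\delta_0=\delta_1=2e^{-cx}$. For $x=0$, take $\mathcal A_{ij}=\mathbb R$ and $\omega=\delta_0=\delta_1=1$.

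*Part (b).* The proof is unchanged if $W$ is replaced by $-W$. If $n=1$, then $V\ge p$, and the Frobenius norm and (A.1) give the result. So let $n\ge2$. Entries with $s_{ij}=0$ or $a_{ij}=\infty$ vanish and are ignored below. We decompose the jump into smooth pieces at dyadic scales, and treat each piece by combining (A.11) with (A.12).

*Step 1: Decomposition.* Fix a smooth nondecreasing function $\chi$ with $\chi(z)=0$ for $z\le-1$ and $\chi(z)+\chi(-z)=1$. The function $g(z)=\chi(2z)-\chi(z)$ is odd and supported in $[-1,1]$. Its primitive $h(z)=\int_{-\infty}^zg$ is therefore also supported in $[-1,1]$. Let $H$ be a primitive of $h$, and put $\omega_k=2^{-k}/(4\sqrt n)\le u/4$. Almost surely and in $L^2$,

$$1(W_{ij}\ge a_{ij})=\chi\Big(\frac{W_{ij}-a_{ij}}{\omega_0}\Big)+\sum_{k\ge0}g\Big(\frac{W_{ij}-a_{ij}}{\omega_k}\Big).$$

The first term is a $C\sqrt n$-Lipschitz function of $W_{ij}$ that vanishes on $[-u/2,u/2]$. By part (a), its contribution is at most $C\sqrt nVe^{-cx}$.

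Fix integers $k,l\ge0$, and put $z_{ij}=(W_{ij}-a_{ij})/\omega_k$. Let $Y_{ij}=g(z_{ij})$ for the pairs with $2^{-l-1}<s_{ij}\le2^{-l}$. At all other pairs, $Y$ and the matrices defined below are set to zero. It suffices to prove

$$[\![Y-EY]\!]\lesssim\sqrt n\,V\,4^lx\,e^{-c2^lx}\,2^{-k/192},\tag{A.13}$$

since the sum of these bounds over $k$ and $l$ is at most $C\sqrt nVe^{-cx}$, after decreasing $c$.

*Step 2: Masks supported on a short interval.* For the retained pairs and $0<w\le u/2$, the density bound and (A.1) give

$$P[|W_{ij}-a_{ij}|\le w]\lesssim\min\big(2^l\sqrt n\,w,\ e^{-c2^lx}\big)\lesssim(\sqrt n\,w)^{1/2}e^{-c2^lx},$$

where $c$ is decreased in the last step. Apply Lemma A.1 with $\mathcal A_{ij}=[a_{ij}-\omega_k,a_{ij}+\omega_k]$ at these pairs and $\mathcal A_{ij}=\emptyset$ elsewhere. Take $\omega=2^{-k/48}/(4\sqrt n)$, so that $\omega+\omega_k\le u/2$. We may take

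$$\delta_0\lesssim2^{-k/2}e^{-c2^lx},\qquad\delta_1\lesssim2^{-k/96}e^{-c2^lx},\qquad\Omega\lesssim2^{k/24}.$$

Consequently, every mask with $|K_{ij}|\le1(W_{ij}\in\mathcal A_{ij})$ satisfies

$$[\![K\circ\dot W]\!]\le\eta:=CV2^{-k/192}e^{-c2^lx}.\tag{A.14}$$

*Step 3: Integration by parts.* Direct differentiation gives $\mathcal LW_{ij}=-2W_{ij}$ and

$$\Gamma_{ij}:=|\nabla_GW_{ij}|^2=\frac{\sigma_{ii}\hat\sigma_{jj}+\sigma_{jj}\hat\sigma_{ii}+2\sigma_{ij}\hat\sigma_{ij}}n.$$

Its mean is $\gamma_{ij}=2(s_{ij}^2+\sigma_{ij}^2)/n\ge4^{-l}/(2n)$. By (A.1), $\|1-\Gamma_{ij}/\gamma_{ij}\|_{L^4}\lesssim n^{-1/2}$. Define

$$\Phi_{ij}=\frac{\omega_k^2H(z_{ij})}{\gamma_{ij}},\qquad U_{ij}=\frac{2\omega_kh(z_{ij})W_{ij}}{\gamma_{ij}},\qquad Z_{ij}=g(z_{ij})\Big(1-\frac{\Gamma_{ij}}{\gamma_{ij}}\Big).$$

The chain rule gives $Y=\mathcal L\Phi+U+Z$. Hence

$$Y-EY=(Y-P_\theta Y)+P_\theta\mathcal L\Phi+P_\theta(U-EU)+P_\theta(Z-EZ).\tag{A.15}$$

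Each of $\dot Y$, $\dot\Phi$ and $\dot U$ has the form $K\circ\dot W$, where $K_{ij}$ vanishes unless $W_{ij}\in\mathcal A_{ij}$. Since $|W_{ij}|\le4u$ on that event, the three masks are bounded by $C/\omega_k$, $C4^ln\omega_k$ and $C4^lnu$, respectively.

Take $\theta=\sqrt n\,\omega_k\le1/4$, and recall that $\sqrt n\,u\le2x$. By (A.11), (A.12) and (A.14), the first three terms of (A.15) have total norm at most a constant times

$$\Big(\frac\theta{\omega_k}+\frac{4^ln\omega_k}\theta+4^lnu\Big)\eta\lesssim4^lx\sqrt n\,\eta.$$

For the last term, the Frobenius norm and Cauchy–Schwarz give

$$[\![Z-EZ]\!]\lesssim pn^{-1/2}\delta_0^{1/4}\le\sqrt n\,V\delta_0^{1/4}.$$

These two bounds prove (A.13), and with it the proposition. $\square$
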